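\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\bS}{\mathbf{S}}
\renewcommand{\d}{\mathrm{d}}

\title{Out-of-bag prediction intervals with a fixed number of bags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jackknife+-after-bootstrap builds a prediction interval from the out-of-bag predictions of an ensemble, such as a random forest, without refitting. Its distribution-free coverage of $1-2\alpha$ is known only when the number of bags is drawn from a particular binomial distribution, although users ordinarily fix this number. We determine when the randomization can be dropped. For the usual bootstrap on $n$ observations, and for subsamples of more than half of them, the miscoverage is at most $(2\lfloor\alpha(n+1)\rfloor-1)_+/(n+1)<2\alpha$ for every fixed number of bags, every base learner and every aggregation rule, and this bound is sharp. For bags of any size $m\le n$, the miscoverage is at most $2\alpha+O(\log (2m)/m)$, uniformly in the number of bags. Some excess is unavoidable: for small bags the $1-2\alpha$ guarantee is false, and for $m=1$ the miscoverage can approach $1/2$ at every nontrivial level. The proofs turn the out-of-bag p-value into an e-value with a level-dependent calibrator. The joint exchangeability that is lost by fixing the number of bags is replaced by a spectral inequality, which we prove one bag at a time.
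\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Averaging models fitted on resampled data is among the most widely used methods of prediction, with bagging and random forests as the leading examples \citep{breiman1996,breiman2001}. Such an ensemble carries its own validation data, since each observation is absent from some of the bags. \cite{johansson2014} proposed to calibrate prediction intervals with the resulting out-of-bag residuals. \cite{kim2020} combined these residuals with the jackknife+ of \cite{barber2021}, a relative of cross-conformal prediction \citep{vovk2015}, and obtained the \emph{jackknife+-after-bootstrap} (J+aB). They proved that it covers with probability at least $1-2\alpha$, whatever the distribution of the data. \cite{gupta2022} extended the method and its guarantee to general nested sets, including those produced by quantile forests.

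These guarantees have an unusual hypothesis: the number $B$ of bags must be random, with a prescribed binomial law. The reason lies in the proof, which treats the test point as one more observation and needs all $n+1$ observations to play the same role. If $B$ is fixed, the test point is absent from exactly $B$ bags, while a training point is absent from a random and usually smaller number. For fixed $B$, \cite{kim2020} obtain coverage only under a stability condition on the aggregation rule. One can also condition their theorem on the value of $B$, but for the usual bootstrap this multiplies the error bound by a factor of order $\sqrt B$. To our knowledge, it has remained open whether a forest of, say, $500$ trees has the assumption-free guarantee at all.

The objective of this paper is to answer that question. For the usual bootstrap the answer is yes, in finite samples and with no correction to the method, and we identify the exact worst case. The same holds for subsamples of more than half of the data. The answer is no for small bags, so the binomial number of bags is not only a device of the proof. The loss is nevertheless at most of order $\log(2m)/m$ for bags of size $m$, however large $B$ is.

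Our bounds can be expressed in the framework of \cite{gasparin2024}. They showed that rules such as ``twice the average'' of dependent p-values \citep{vovk2020} come from three steps: apply a calibrator that depends on the level, check that the result is an e-value, and use Markov's inequality or one of its refinements. \cite{gasparin2025} applied this to the fold-wise p-values of cross-conformal prediction. The out-of-bag p-value is also an average, but its $n$ terms are single comparisons, each no more informative than a coin toss, so the general merging theorems give nothing useful. We state our key inequality with the same calibrator, so that the last step applies, and we supply a new argument for the middle one. The property that we establish is the one defining the p*-values of \cite{wang2024}; the preprint \cite{jackknife2026} studies the jackknife+ and cross-conformal prediction from the same viewpoint. Factor-of-two guarantees without joint exchangeability also appear in \cite{barber2026}, for Monte Carlo tests.

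On the technical side, we exchange the test point with only one training point at a time. This defines a reversible Markov chain, and coverage follows from a lower bound on its least eigenvalue, in the manner of Hoffman's ratio bound \citep[see][]{haemers2021}. The difficulty is to make that bound independent of $B$. For large bags we couple the two experiments through \emph{disjoint} out-of-bag sets. The required inequality for one bag is then the eigenvalue bound in the proof of the Erd\H{o}s--Ko--Rado theorem by \cite{lovasz1979}, and it passes to $B$ bags without loss. For small bags disjointness is impossible, and we use an induction in which the error made at each bag is paid for by the shrinking of the set of observations that remain out of bag.

\paragraph{Paper outline and peek at results.}
Section~\ref{sec:setup} fixes the notation and recalls the tools. Section~\ref{sec:general} reduces coverage to a spectral bound, for a general resampling scheme. Section~\ref{sec:large} treats the bootstrap and large subsamples, and Section~\ref{sec:small} treats bags of arbitrary size. Section~\ref{sec:summary} concludes and lists what remains open. The proofs are collected in Appendix~\ref{sec:proofs}. Table~\ref{tab:1} previews the results.

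\begin{table}[t]
\centering
\renewcommand{\arraystretch}{2.2}
\small
\begin{tabular}{l|c|c|c}
Bags & \shortstack{Binomial $B$\\ (known)} & \shortstack{Fixed $B$, upper bound\\ (new)} & \shortstack{Fixed $B$, lower bound\\ (new)}\\ \hline
Bootstrap, $m\ge n$ & $2\alpha$ & $\dfrac{2k-1}{n+1}$ & $\dfrac{2k-1}{n+1}$\\
Subsampling, $n/2<m<n$ & $2\alpha$ & $\dfrac{2k-1}{n+1}$ & $\dfrac{2k-1}{n+1}$\\
Bootstrap, $m<n$ & $2\alpha$ & $2\alpha+1.6\,\dfrac{2+\log m}{m}$ & $2\alpha+\dfrac{1}{1100\,m}\ (*)$\\
Subsampling, $m\le n/2$ & $2\alpha$ & $2\alpha+\dfrac{2+\log m}{m}$ & $2\alpha+\dfrac{1}{1100\,m}\ (*)$\\
Either scheme, $m=1$ & $2\alpha$ & --- & $1/2$
\end{tabular}
\caption{Worst-case miscoverage with $n$ training points and $B$ bags of size $m$, for $1/(n+1)\le\alpha\le1/2$ and $k=\lfloor\alpha(n+1)\rfloor$. The upper bounds hold for every $B$, and the lower bounds are limits as $B\to\infty$. The entries marked $(*)$ hold for $m\le n/2048$ at some level $\alpha$, with an aggregation rule that uses the order of the bags.}
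\label{tab:1}
\end{table}

\section{Problem setup and notation}\label{sec:setup}

Let $n\ge2$ and $N=n+1$, and write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The data $Z_i=(X_i,Y_i)$, $i\in[N]$, are exchangeable, and $Z_N$ is the test point. Independently of the data, we draw iid \emph{bags} $S_1,\dots,S_B$. Each is an $m$-tuple sampled uniformly from $[n]$, either with replacement (the \emph{bootstrap}) or without replacement (\emph{subsampling}, with $m\le n$). We write $i\in S$ if $i$ is an entry of $S$, and $Z_S$ for the corresponding tuple of observations.

The \emph{out-of-bag ensemble} of a training point $i$ is the list
\[
M_i=\big((b,Z_{S_b}):\ b\in[B],\ i\notin S_b\big).
\]
A \emph{score} is any measurable real function $s(z;M)$ of a point and such a list. It describes both the base learner and the aggregation rule. It may depend on random seeds that are independent of the data and of the bags, in which case we condition on the seeds. A score is \emph{symmetric} if it ignores the indices $b$, the order of the bags and the order within each bag. Our upper bounds do not need symmetry.

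For a candidate response $y$, define
\[
C(y)=\sum_{i=1}^n\ind\big\{s(Z_i;M_i)\ge s((X_N,y);M_i)\big\},\qquad P(y)=\frac{1+C(y)}{n+1}.
\]
The out-of-bag prediction set at level $\alpha\in(0,1)$ is $\{y:P(y)>\alpha\}$. With $C=C(Y_N)$, $P=P(Y_N)$ and $k=\lfloor\alpha(n+1)\rfloor$, its \emph{miscoverage} is
\[
\pr(P\le\alpha)=\pr(C\le k-1).
\]

The standard score is the residual $|y-\hat\mu_M(x)|$, where $\hat\mu_M$ aggregates the models fitted on the bags in $M$. Put $R_i=|Y_i-\hat\mu_{M_i}(X_i)|$. The J+aB interval runs from the $k$-th smallest of the numbers $\hat\mu_{M_i}(X_N)-R_i$ to the $k$-th largest of the numbers $\hat\mu_{M_i}(X_N)+R_i$, and it is $\mathbb R$ if $k=0$. A point $y$ outside this interval has $C(y)\le k-1$. Hence every upper bound on $\pr(P\le\alpha)$ applies to the interval too. The known guarantee is as follows.

\begin{theorem}[\cite{kim2020}; Theorem 1]\label{th:kim}
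Let the score be symmetric and let $\tilde B\ge1$. Suppose that $B\sim\mathrm{Binomial}(\tilde B,(1-1/N)^m)$ for the bootstrap, or $B\sim\mathrm{Binomial}(\tilde B,1-m/N)$ for subsampling. Then the J+aB interval has miscoverage at most $2\alpha$.
\end{theorem}

From now on $B$ is fixed. For given $n$, $m$ and scheme, let $r_B(\alpha)$ be the supremum of $\pr(P\le\alpha)$ over all exchangeable data and all scores. Let $r_B^{\mathrm{sym}}(\alpha)$ be the supremum over exchangeable data and symmetric scores.

A \emph{p-variable} is a random variable $P'\ge0$ with $\pr(P'\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$. An \emph{e-variable} is a nonnegative random variable with mean at most $1$. We use a single calibrator,
\[
f(p)=(2-2p)_+,
\]
which is the one that \cite{gasparin2024} associate with the arithmetic mean. We also use the two results below, and Schur's theorem that an entrywise product of positive semidefinite matrices is positive semidefinite.

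\begin{theorem}[\cite{ramdas2023}]\label{th:markov}
If $V_1,V_2,\dots$ are exchangeable, nonnegative and integrable, then $\pr(\exists \ell\ge1:\ \ell^{-1}\sum_{t\le\ell}V_t\ge1)\le\Ev[V_1]$. If $U$ is uniform on $[0,1]$ and independent of $V_1$, then $\pr(V_1\ge U)\le\Ev[V_1]$.
\end{theorem}

\begin{theorem}[\cite{lovasz1979}]\label{th:kneser}
Let $1\le a\le N/2$. The Kneser graph, whose vertices are the $a$-subsets of $[N]$ and whose edges join disjoint sets, has least eigenvalue $-\binom{N-a-1}{a-1}$.
\end{theorem}

\section{General results on out-of-bag p-values}\label{sec:general}

This section separates the statistical part of the problem from a combinatorial part that involves neither the data nor the score.

\subsection{Swap couplings}

Let $\mathcal S$ be the set of all $m$-tuples from $[N]$, with distinct entries in the case of subsampling. Let $\nu$ be the uniform measure on $\mathcal S$, scaled so that $\nu\{S:i\notin S\}=1$ for each $i$. Its restriction $\nu_i$ to $\{S:i\notin S\}$ is the law of a bag when $i$ is the test point.

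Consider two experiments, with test points $i$ and $j$. We want to run them together so that the ensemble which compares $i$ with $j$ is the same in both.

\begin{definition}
A \emph{swap coupling} is a family $(\gamma_{ij})_{i\ne j}$ of probability measures on $\mathcal S^2$ such that
\begin{itemize}
\item[(i)] $\gamma_{ij}$ has marginals $\nu_i$ and $\nu_j$, and $\gamma_{ij}(S,S')=\gamma_{ji}(S',S)$;
\item[(ii)] whenever $\gamma_{ij}(S,S')>0$, either $S=S'$, or both $j\in S$ and $i\in S'$.
\end{itemize}
\end{definition}

A bag that omits both points is therefore shared. The remaining bags can be coupled freely, and we will exploit this freedom.

Write $\Ev_{ij}$ for the expectation when the pairs $(S_b,S_b')$, $b\in[B]$, are iid with law $\gamma_{ij}$, and put $\bS=(S_b)_{b\in[B]}$ and $\bS'=(S'_b)_{b\in[B]}$. For $W\subseteq[N]$ and a family $F=(F_i)_{i\in W}$ with $F_i\in L^2(\nu_i^{\otimes B})$, define
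\[
Q_B(F)=\sum_{i,j\in W,\ i\ne j}\Ev_{ij}\big[F_i(\bS)F_j(\bS')\big],\qquad \|F\|^2=\sum_{i\in W}\|F_i\|^2 .
\]

\begin{definition}
A number $\Lambda\ge1$ is a \emph{spectral bound} for the resampling scheme if there is a swap coupling such that $Q_B(F)\ge-\Lambda\|F\|^2$ for every $B$ and every $F=(F_i)_{i\in[N]}$.
\end{definition}

Equivalently, the chain that swaps the test point with a uniformly chosen training point has no eigenvalue below $-\Lambda/n$, for any $B$. The value $\Lambda=n$ always works and is useless.

\subsection{From a spectral bound to an e-value}

Given a spectral bound $\Lambda$, define
\[
\tilde P=\frac{C+\Lambda/2}{n+\Lambda}.
\]
For $\Lambda=1$ this is the mid-p version of $P$.

\begin{theorem}\label{th:evalue}
If $\Lambda$ is a spectral bound, then $\beta^{-1}f(\tilde P/\beta)$ is an e-variable for every $\beta>0$, every $B$ and every score.
\end{theorem}

The conclusion says that $\Ev[(\beta-\tilde P)_+]\le\beta^2/2$ for all $\beta>0$. Markov's inequality, with $\beta$ matched to the level, now gives coverage.

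\begin{corollary}\label{co:coverage}
If $\Lambda$ is a spectral bound and $k=\lfloor\alpha(n+1)\rfloor\ge1$, then for every $B$,
\[
r_B(\alpha)\le\frac{2k-2+\Lambda}{n+\Lambda}\le2\alpha+\frac{\Lambda-2}{n+1}.
\]
\end{corollary}

\subsection{Pooling ensembles and randomizing}

Once an e-variable is available, the refinements of \cite{gasparin2024} apply. Suppose that the whole procedure is repeated on the same data with fresh bags and seeds, which gives $\tilde P_1,\tilde P_2,\dots$.

\begin{corollary}\label{co:pool}
Let $\Lambda$ be a spectral bound and let $U$ be an independent uniform variable on $[0,1]$. Then
\[
2\inf_{\ell\ge1}\frac1\ell\sum_{t=1}^\ell\tilde P_t\qquad\text{and}\qquad\frac{2\tilde P}{2-U}
\]
are p-variables.
\end{corollary}

An analyst can thus average the p-values of several forests and stop at will, without paying a second factor of $2$. It remains to find good spectral bounds, which is done in the next two sections.

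\section{The bootstrap and large subsamples}\label{sec:large}

\subsection{An exact guarantee}

Let $O(S)=\{i\in[N]:i\notin S\}$ be the out-of-bag set of $S$. The mass $\nu\{S:O(S)=O\}$ depends only on $a=|O|$, and we denote it by $w_a$. The next lemma applies when each small set is at least as likely to be the out-of-bag set as its complement.

\begin{lemma}\label{le:balanced}
If $w_a\ge w_{N-a}$ for all $1\le a\le N/2$, then $\Lambda=1$ is a spectral bound.
\end{lemma}

In the coupling behind Lemma~\ref{le:balanced}, two bags that are not shared have disjoint out-of-bag sets. A large set is paired with its complement, and the mass left over on small sets is paired along the edges of a Kneser graph.

\begin{lemma}\label{le:schemes}
The condition of Lemma~\ref{le:balanced} holds for subsampling with $m>n/2$ and for the bootstrap with $m\ge n$.
\end{lemma}

We can now state the main result.

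\begin{theorem}\label{th:main}
Consider the bootstrap with $m\ge n$, or subsampling with $m>n/2$. For all exchangeable data, every score, every fixed $B\ge1$ and every $\alpha\in(0,1)$,
\[
\pr(P\le\alpha)\le\frac{(2\lfloor\alpha(n+1)\rfloor-1)_+}{n+1}<2\alpha .
\]
In particular, the J+aB interval covers with probability greater than $1-2\alpha$.
\end{theorem}

By conditioning, the bound also holds for any random $B$ that is independent of the data and of the bags. For these schemes it therefore contains Theorem~\ref{th:kim}. It also applies to the nested sets of \cite{gupta2022}, which are defined by a score. It does not concern the interval of \cite{johansson2014}, which is centered at the prediction of the full ensemble.

\subsection{Sharpness}

The bound cannot be lowered by any amount. The example is a regular tournament, a device familiar from the jackknife+ literature \citep{vovk2015,barber2021}.

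\begin{proposition}\label{pr:sharp}
In the setting of Theorem~\ref{th:main}, assume that $m<n$ in the case of subsampling, and let $1/(n+1)\le\alpha\le1/2$. Then
\[
\lim_{B\to\infty}r_B(\alpha)=\lim_{B\to\infty}r_B^{\mathrm{sym}}(\alpha)=\frac{2k-1}{n+1}.
\]
\end{proposition}

\section{Bags of arbitrary size}\label{sec:small}

\subsection{A guarantee that is uniform in the number of bags}

When out-of-bag sets contain more than half of the points, two of them cannot be disjoint. We then draw the unshared bags independently. Let $\bar m$ be the mean number of distinct entries of a uniform element of $\mathcal S$, so that
\[
\bar m=m\quad\text{for subsampling},\qquad \bar m=N\big(1-(1-1/N)^m\big)\quad\text{for the bootstrap}.
\]
For the bootstrap with $m\le n$ we have $\bar m\ge N(1-e^{-m/N})\ge(1-1/e)m\ge m/1.6$.

\begin{lemma}\label{le:general}
For both schemes and every $m$, the number $\Lambda=1+N(2+\log m)/\bar m$ is a spectral bound.
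\end{lemma}

\begin{theorem}\label{th:general}
For both schemes, all exchangeable data, every score, every $m$, every fixed $B\ge1$ and every $\alpha\in(0,1)$,
\[
\pr(P\le\alpha)\le2\alpha+\frac{2+\log m}{\bar m}.
\]
\end{theorem}

The coverage is therefore at least $1-2\alpha-o(1)$ whenever $m,n\to\infty$, with no restriction on $B$ or on the ratio $m/n$. For the bootstrap with $m\ge n$ this follows from Theorem~\ref{th:main}.

\begin{example}
Let $n=10{,}000$ and $\alpha=0.05$, and let $B$ be arbitrary. The coverage exceeds $0.9$ for the usual bootstrap and for subsamples of size $5001$. It is at least $0.897$ for subsamples of size $5000$, and at least $0.891$ for subsamples of size $1000$.
\end{example}

\subsection{Failure for small bags}

When $B$ is fixed, the ensemble $M_j$ reveals how many bags contain $j$. When the bags are small, it also reveals most of the bags that contain any other point. An adversarial score can use this information to coordinate its $n$ comparisons. We do so through the sign of a permutation, in the spirit of the modular constructions of \cite{bian2023}.

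\begin{proposition}\label{pr:fail}
The following hold for both schemes.
\begin{itemize}
\item[(i)] If $m=1$, then $\liminf_{B\to\infty}r_B^{\mathrm{sym}}(\alpha)\ge1/2$ for every $\alpha\ge1/(n+1)$.
\item[(ii)] For every $L>0$ there is $c>0$ such that, if $m\le cn$ and $\alpha=1/(n+1)$, then $\liminf_{B\to\infty}r_B^{\mathrm{sym}}(\alpha)\ge L\alpha$.
\item[(iii)] If $m\le n/2048$, then there is $\alpha$ with $\liminf_{B\to\infty}r_B(\alpha)\ge2\alpha+1/(1100\,m)$.
\end{itemize}
\end{proposition}

By (i) and (ii), Theorem~\ref{th:kim} becomes false if $B$ is fixed, and no constant can replace the factor $2$ for all bag sizes. By (iii), the excess in Theorem~\ref{th:general} has the right order up to the logarithm, for $m\le n/2048$ and the class of scores to which that theorem applies.

\begin{remark}\label{re:realize}
The symmetric examples in Propositions~\ref{pr:sharp} and~\ref{pr:fail} apply to the J+aB interval itself. Their scores are nonnegative and their data have $Y=0$. Let each base model return at $x$ a real number that encodes $x$ and its training multiset. Let the aggregation rule decode these numbers and return the score as its prediction. Both maps are symmetric, and the interval misses $0$ exactly when $C\le k-1$. The data in all these examples are exchangeable but not iid.
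\end{remark}

\section{Summary}\label{sec:summary}

We have shown that the jackknife+-after-bootstrap keeps its distribution-free guarantee when the number of bags is fixed, provided that the bags are ordinary bootstrap samples or subsamples of more than half of the data. For smaller bags the guarantee can fail, but only by an amount that vanishes as the bag size grows. Both upper bounds come from an e-value, so they extend to pooled and randomized versions of the method.

In practice, the usual bootstrap can be run with any number of bags chosen in advance. With half-sampling, taking $m=\lfloor n/2\rfloor+1$ secures the exact guarantee. With very small bags, one should keep the binomial number of bags or allow for the excess in Theorem~\ref{th:general}.

Three questions remain. We do not know the smallest ratio $m/n$ for which $1-2\alpha$ holds exactly at all levels; for subsampling it lies between a positive constant and $1/2$. We do not know whether the logarithm in Theorem~\ref{th:general} is needed, or whether symmetric scores admit a smaller excess. Finally, we do not know whether the failure for small bags can occur with iid data.

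\newpage
\appendix
\section{Proofs of the results}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{th:evalue}]
By exchangeability, we may permute the data by an independent uniform permutation and condition on the unpermuted values $z_1,\dots,z_N$. In terms of the unpermuted labels, the test index $I$ is uniform on $[N]$, and given $I=i$ the bags $\bS$ are iid with law $\nu_i$. Put $M_j(\bS)=((b,z_{S_b}):j\notin S_b)$ and
\[
c_{ij}(\bS)=\ind\big\{s(z_j;M_j(\bS))\ge s(z_i;M_j(\bS))\big\},\qquad\text{so that}\qquad C=\sum_{j\ne I}c_{Ij}(\bS).
\]
It suffices to prove the claim in this conditional model.

Take a swap coupling that realizes the bound $\Lambda$. By property (ii) of its definition, $M_j(\bS)=M_i(\bS')$ almost surely under $\gamma_{ij}^{\otimes B}$. The indicators $c_{ij}(\bS)$ and $c_{ji}(\bS')$ then compare the same two numbers in opposite directions, so
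\begin{equation}\label{eq:one}
c_{ij}(\bS)+c_{ji}(\bS')\ge1 .
\end{equation}

Let $E=\{\tilde P<\beta\}$ and $p=\pr(E)$, and write $\ind_E=G_I(\bS)$ with $G_i\in\{0,1\}$. By property (i) and \eqref{eq:one},
\[
2N\,\Ev[C\ind_E]=\sum_{i\ne j}\Ev_{ij}\big[G_i(\bS)c_{ij}(\bS)+G_j(\bS')c_{ji}(\bS')\big]\ge Q_B(G).
\]
Set $F_i=G_i-p$. Then $\sum_i\int F_i\,\d\nu_i^{\otimes B}=0$ and $\|F\|^2=Np(1-p)$. Hence
\[
Q_B(G)=Nnp^2+Q_B(F)\ge Nnp^2-\Lambda Np(1-p).
\]
The last two displays give $\Ev[(C+\Lambda/2)\ind_E]\ge(n+\Lambda)p^2/2$, that is, $\Ev[\tilde P\ind_E]\ge p^2/2$. Therefore
\[
\Ev[(\beta-\tilde P)_+]=\beta p-\Ev[\tilde P\ind_E]\le\beta p-\frac{p^2}{2}\le\frac{\beta^2}{2}.
\]
Since $\beta^{-1}f(\tilde P/\beta)=2(\beta-\tilde P)_+/\beta^2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:coverage}]
Take $\beta=(2k-2+\Lambda)/(n+\Lambda)>0$. If $C\le k-1$, then $\tilde P\le\beta/2$ and $f(\tilde P/\beta)\ge1$. Markov's inequality and Theorem~\ref{th:evalue} give $\pr(C\le k-1)\le\beta$. The second inequality follows from $n+\Lambda\ge n+1$ and $k\le\alpha(n+1)$.
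\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:pool}]
The variables $V_t=f(\tilde P_t/\beta)$ are iid given the data, hence exchangeable, and $\Ev[V_1]\le\beta$. If the infimum statistic is at most $\alpha<\beta$, then some average of $\tilde P_1,\dots,\tilde P_\ell$ is at most $\beta/2$. As $f(p)\ge2-2p$, the corresponding average of $V_1,\dots,V_\ell$ is at least $1$. Theorem~\ref{th:markov} bounds the probability of this event by $\beta$, and we let $\beta\downarrow\alpha$. For the second statistic, $2\tilde P/(2-U)\le\alpha$ implies $f(\tilde P/\alpha)\ge U$, and Theorem~\ref{th:markov} applies again.
\end{proof}

\subsection{Proofs of Section \ref{sec:large}}

\begin{proof}[Proof of Lemma~\ref{le:balanced}]
Throughout, $O$ and $O'$ range over the nonempty proper subsets of $[N]$.

\emph{Step 1: the coupling.} Put $u_a=\min(w_a,w_{N-a})$ and $v_a=w_a-u_a\ge0$. Then $u_a=u_{N-a}$, and the hypothesis gives $v_a=0$ for $a\ge N/2$. For $|O|=a$, define
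\[
\Psi(O,O')=u_a\ind\{O'=O^c\}+\frac{v_a}{\binom{N-a-1}{a-1}}\ind\{|O'|=a,\ O\cap O'=\varnothing\},
\]
where the second term is omitted for $a\ge N/2$. The function $\Psi$ is symmetric, nonnegative and supported on disjoint pairs. Also $\Psi(O,\cdot)=0$ when $w_{|O|}=0$. If $a<N/2$ and $j\notin O$, exactly $\binom{N-a-1}{a-1}$ sets of size $a$ contain $j$ and avoid $O$. Thus, for every $O$ and $j\notin O$,
\begin{equation}\label{eq:marg}
\sum_{O'\ni j}\Psi(O,O')=u_a+v_a=w_a .
\end{equation}

Define $\gamma_{ij}$ as the sum of two parts. The first gives mass $\nu(S)$ to $(S,S)$ for each $S$ that omits both $i$ and $j$. The second takes each pair with $i\in O$ and $j\in O'$, and spreads the mass $\Psi(O,O')$ uniformly over the pairs $(S,S')$ with $O(S)=O$ and $O(S')=O'$. In the second part $j\in S$ and $i\in S'$, because $O$ and $O'$ are disjoint. By \eqref{eq:marg} and the symmetry of $\Psi$, the marginals are $\nu_i$ and $\nu_j$. So $(\gamma_{ij})$ is a swap coupling.

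\emph{Step 2: one bag.} Let $B=1$. Put $\Phi(S)=\sum_{i\in O(S)}F_i(S)$. Let $\varphi(O)$ be the average of $\Phi(S)$ over the bags with $O(S)=O$, or $0$ if there are none. The first part of the coupling and the term $\|F\|^2$ together form $\int\Phi^2\,\d\nu$. In the second part, the condition $i\ne j$ is automatic. Hence
\[
Q_1(F)+\|F\|^2=\int\Phi^2\,\d\nu+\sum_{O,O'}\Psi(O,O')\varphi(O)\varphi(O').
\]
By Jensen's inequality, $\int\Phi^2\,\d\nu\ge\sum_O(u_{|O|}+v_{|O|})\varphi(O)^2$. The right side above is therefore at least
\[
\frac12\sum_Ou_{|O|}\big(\varphi(O)+\varphi(O^c)\big)^2
+\sum_{a<N/2}v_a\Bigg(\sum_{|O|=a}\varphi(O)^2+\frac{1}{\binom{N-a-1}{a-1}}\sum_{\substack{|O|=|O'|=a\\ O\cap O'=\varnothing}}\varphi(O)\varphi(O')\Bigg).
\]
Each large parenthesis is nonnegative by Theorem~\ref{th:kneser}. So $Q_1(F)+\|F\|^2\ge0$.

\emph{Step 3: $B$ bags.} On the pairs $(i,S)$ with $i\notin S$, define the symmetric matrix
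\[
K\big((i,S),(j,S')\big)=\begin{cases}\gamma_{ij}(S,S'),&i\ne j,\\ \nu(S)\ind\{S=S'\},&i=j.\end{cases}
\]
Step 2 says that $K$ is positive semidefinite. For each $b$, the matrix with entries $K((i,S_b),(j,S_b'))$, indexed by the pairs $(i,\bS)$ and $(j,\bS')$, is obtained from $K$ by repeating rows and columns. It is therefore positive semidefinite. By Schur's theorem, so is the entrywise product of these $B$ matrices. The quadratic form of that product is $Q_B(F)+\|F\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:schemes}]
For subsampling, $w_a>0$ only for $a=N-m$, and $m>n/2$ is equivalent to $N-m\le N/2$. The condition follows.

For the bootstrap, $w_a$ is proportional to $\sigma(N-a)$, where $\sigma(\ell)$ is the number of surjections from $[m]$ onto $[\ell]$. Such a surjection is an ordered partition of $[m]$ into $\ell$ blocks. Write each block in increasing order and concatenate the blocks. This gives a permutation of $[m]$ with $\ell-1$ marked gaps, and every descent is marked. If $A_t$ is the number of permutations of $[m]$ with $t$ descents, then
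\[
\sigma(\ell)=\sum_{t=0}^{m-1}A_t\binom{m-1-t}{\ell-1-t},
\]
where a binomial coefficient with a negative lower index is zero.

We compare $\ell=a$ with $\ell=N-a$ term by term, as is done for face numbers of polytopes \citep{bjorner1981}. Put $x=a-1-t$ and $y=N-a-1-t$. Then $x\le y$, and $x+y=n-1-2t\le m-1-t$. Hence $\binom{m-1-t}{x}\le\binom{m-1-t}{y}$. It follows that $\sigma(a)\le\sigma(N-a)$, which is $w_{N-a}\le w_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $k=0$, the event $\{C\le k-1\}$ is empty. Otherwise, apply Corollary~\ref{co:coverage} with $\Lambda=1$, which is allowed by Lemmas~\ref{le:balanced} and~\ref{le:schemes}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let the data be a uniformly random arrangement of the points $z_i=(i,0)$, $i\in[N]$. We identify $z_i$ with $i$ and use the notation of the proof of Theorem~\ref{th:evalue}. Define the event
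\begin{equation}\label{eq:A}
\mathcal A=\{\text{for all distinct }j,v\in[N]\setminus\{I\},\text{ some bag contains }v\text{ and omits }j\}.
\end{equation}
For the bootstrap, and for subsampling with $m<n$, we have $\pr(\mathcal A)\to1$ as $B\to\infty$. On $\mathcal A$, the points that do not appear in $M_j$ are exactly $I$ and $j$.

Since $\alpha\le1/2$, we have $2k-1\le N$. Fix a tournament on $[N]$ in which each point of $[2k-1]$ loses to exactly $k-1$ other points of $[2k-1]$ and beats every point outside $[2k-1]$. If exactly two points are absent from $M$, give the score $1$ to the winner of their match. Give the score $0$ in all other cases. This score is symmetric. On $\mathcal A\cap\{I\le2k-1\}$ we have $C=k-1$. Thus $\liminf_Br_B^{\mathrm{sym}}(\alpha)\ge(2k-1)/N$, and Theorem~\ref{th:main} gives the matching upper bound.
\end{proof}

\subsection{Proofs of Section \ref{sec:small}}

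Let $\theta=\bar m/N$ be the probability that a uniform element of $\mathcal S$ contains a given point. The total mass of $\nu$ is then $1/(1-\theta)$. For $j\ne i$, let $\varepsilon=\nu_i\{S:j\in S\}$. This equals $m/n$ for subsampling and $1-(1-1/n)^m$ for the bootstrap. In both cases
\begin{equation}\label{eq:eps}
0<\theta\le\varepsilon\le m/n .
\end{equation}
The inequality $\theta\le\varepsilon$ says that the events $\{i\in S\}$ and $\{j\in S\}$ are nonpositively correlated for a uniform element of $\mathcal S$.

\begin{proof}[Proof of Lemma~\ref{le:general}]
We use the swap coupling
\[
\gamma_{ij}(S,S')=\nu(S)\ind\{S=S',\ i\notin S,\ j\notin S\}+\frac1\varepsilon\,\nu_i(S)\nu_j(S')\ind\{j\in S,\ i\in S'\}.
\]
Define
\[
\Delta_d=\frac{1}{\max\{1,\ \theta(d-1)-1\}},\qquad \Lambda_d=\Delta_1+\dots+\Delta_d,\qquad\Lambda_0=0.
\]
The sequence $\Delta_d$ is nonincreasing and $\Delta_1=1$. Comparison with an integral, together with $\theta n\le m$, gives
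\[
\Lambda_N\le1+\int_0^n\frac{\d x}{\max\{1,\theta x-1\}}\le1+\frac{2+\log m}{\theta}.
\]
It therefore suffices to prove the following, by induction on $B\ge0$:
\begin{equation}\label{eq:ind}
Q_B(F)\ge-\Lambda_{|W|}\|F\|^2\qquad\text{for all }W\subseteq[N]\text{ and all }F=(F_i)_{i\in W}.
\end{equation}

For $B=0$ the $F_i$ are numbers, and $Q_0(F)=(\sum_iF_i)^2-\|F\|^2$, so \eqref{eq:ind} holds. Now let $B\ge1$, assume \eqref{eq:ind} for $B-1$, and put $d=|W|$. If $\theta(d-1)\le2$, then $\Lambda_d=d$, and \eqref{eq:ind} follows from the Cauchy--Schwarz inequality. So assume that $\theta(d-1)>2$. In particular $d\ge4$.

\emph{Step 1: separating the first bag.} Let $H_i=L^2(\nu_i^{\otimes(B-1)})$. For $x\in H_i$ and $y\in H_j$, let $R_{ij}(x,y)$ be the expectation of $x(\bS)y(\bS')$ under $\gamma_{ij}^{\otimes(B-1)}$. This is a bilinear form with $|R_{ij}(x,y)|\le\|x\|\|y\|$. On $\bigoplus_{i\in W}H_i$, define the quadratic form
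\[
\mathcal R(x)=\sum_{i\ne j}R_{ij}(x_i,x_j)+\Lambda_d\|x\|^2 .
\]
Here and below, $i$ and $j$ range over $W$. By the induction hypothesis, $\mathcal R$ is positive semidefinite. Moreover, if $x_i=0$ for $D$ of the indices, the hypothesis applied to the other $d-D$ indices gives
\begin{equation}\label{eq:gain}
\mathcal R(x)\ge(\Lambda_d-\Lambda_{d-D})\|x\|^2\ge D\Delta_d\|x\|^2 .
\end{equation}

Regard $F_i$ as an $H_i$-valued function of the first bag $S$. Define the following elements of $H_i$:
\[
e_i=\int F_i\,\d\nu_i,\qquad a_{ij}=\frac1\varepsilon\int F_i\,\ind\{j\in S\}\,\d\nu_i,\qquad \bar a_i=\frac{1}{d-1}\sum_{j\ne i}a_{ij},
\]
\[
\delta_{ij}=a_{ij}-\bar a_i,\qquad h_i(S)=(F_i(S)-\bar a_i)\ind\{i\notin S\},\qquad g_i=e_i-\bar a_i=\int h_i\,\d\nu .
\]
Substitute $F_i=h_i+\bar a_i$ and use the definition of $\gamma_{ij}$. This gives
\begin{align*}
\Ev_{ij}[F_i(\bS)F_j(\bS')]&=\int R_{ij}(h_i,h_j)\,\d\nu+\varepsilon R_{ij}(\delta_{ij},\delta_{ji})+R_{ij}(e_i,e_j)-R_{ij}(g_i,g_j),\\
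\|F_i\|^2&=\int\|h_i\|^2\,\d\nu+\|e_i\|^2-\|g_i\|^2 .
\end{align*}
Sum these identities, and use $\mathcal R(e)\ge0$ and $|R_{ij}(\delta_{ij},\delta_{ji})|\le(\|\delta_{ij}\|^2+\|\delta_{ji}\|^2)/2$. We obtain
\begin{equation}\label{eq:split}
Q_B(F)+\Lambda_d\|F\|^2\ge\int\mathcal R(h(S))\,\d\nu-\mathcal R(g)-\varepsilon\sum_{i\ne j}\|\delta_{ij}\|^2 .
\end{equation}

\emph{Step 2: the term $\mathcal R(g)$.} Let $D(S)=|\{j\in W:j\in S\}|$. By the choice of $\bar a_i$,
\[
\int h_iD\,\d\nu=\varepsilon\sum_{j\ne i}\delta_{ij}=0 .
\]
Hence $g=\int(1-D/(d\theta))\,h\,\d\nu$. For a uniform element of $\mathcal S$, the variable $D$ has mean $d\theta$. Its variance is at most $d\theta(1-\theta)$, by the nonpositive correlation noted after \eqref{eq:eps}. Since $\nu$ has total mass $1/(1-\theta)$,
\[
\int\Big(1-\frac{D}{d\theta}\Big)^2\d\nu\le\frac1{d\theta}<1 .
\]
The triangle inequality for the seminorm $\mathcal R^{1/2}$, followed by the Cauchy--Schwarz inequality, now gives $\mathcal R(g)\le(d\theta)^{-1}\int\mathcal R(h)\,\d\nu$.

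The vector $h(S)$ vanishes at the $D(S)$ indices that lie in $S$, so \eqref{eq:gain} applies to it. Also,
\[
\Big(1-\frac{1}{d\theta}\Big)\theta(d-1)\ge\theta(d-1)-1=\frac{1}{\Delta_d}.
\]
Therefore
\begin{equation}\label{eq:step2}
\int\mathcal R(h)\,\d\nu-\mathcal R(g)\ge\Big(1-\frac1{d\theta}\Big)\Delta_d\int D\|h\|^2\,\d\nu\ge\frac{1}{\theta(d-1)}\int D\|h\|^2\,\d\nu .
\end{equation}

\emph{Step 3: the terms $\delta_{ij}$.} We claim that, for each $i$,
\begin{equation}\label{eq:step3}
\varepsilon\sum_{j\ne i}\|\delta_{ij}\|^2\le\frac{1}{\varepsilon(d-1)}\int D\|h_i\|^2\,\d\nu .
\end{equation}
By working in an orthonormal basis of $H_i$, we may assume that $h_i$ is real-valued. Put $T=\sum_{j\ne i}\delta_{ij}^2$ and $L(S)=\sum_{j\ne i}\delta_{ij}\ind\{j\in S\}$. Then $\varepsilon T=\int h_iL\,\d\nu_i$, and $L=0$ when $D=0$. Under $\nu_i$ and given $D=y\ge1$, the members of $W$ in $S$ form a uniform $y$-subset of $W\setminus\{i\}$. Since $\sum_{j\ne i}\delta_{ij}=0$,
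\[
\Ev[L^2\mid D=y]=\Big(\frac{y}{d-1}-\frac{y(y-1)}{(d-1)(d-2)}\Big)T\le\frac{y\,T}{d-1}.
\]
By the Cauchy--Schwarz inequality,
\[
(\varepsilon T)^2\le\int Dh_i^2\,\d\nu_i\int_{\{D\ge1\}}\frac{L^2}{D}\,\d\nu_i\le\frac{T}{d-1}\int Dh_i^2\,\d\nu_i ,
\]
which proves \eqref{eq:step3}.

Since $\varepsilon\ge\theta$, the bounds \eqref{eq:step2} and \eqref{eq:step3} show that the right side of \eqref{eq:split} is nonnegative. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The case $k=0$ is trivial. Otherwise, apply Corollary~\ref{co:coverage} with the bound of Lemma~\ref{le:general}, for which $(\Lambda-2)/N\le(2+\log m)/\bar m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:fail}]
We use the data from the proof of Proposition~\ref{pr:sharp} and the event $\mathcal A$ in \eqref{eq:A}. In all three parts $m<n$, so $\pr(\mathcal A)\to1$. For distinct $i,j,v$, let $\varepsilon_2=\nu_i\{S:j\in S,\ v\in S\}$. Nonpositive correlation, now for bags drawn from $n$ points, gives $\varepsilon_2\le\varepsilon^2$.

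\emph{The parity score.} Fix $2\le d\le N$ and call the points of $[d]$ special. In each part we choose a rule that ranks the special training points using $\bS$ and that commutes with relabelling them. When $I$ is special and there are no ties, the \emph{true list} consists of $I$ followed by this ranking. By symmetry it is then a uniformly random arrangement of $[d]$, so it is even with probability $1/2$.

The score is $0$ except in the following two cases, in which exactly two points $a,b$ are absent from $M$.
\begin{itemize}
\item If only one of $a,b$ is special, that point receives the score $1$.
\item If both are special, the score guesses the ranking from $M$, with a blank in place of the absent training point. It forms two lists. One starts with $a$ and has $b$ in the blank, and the other starts with $b$ and has $a$ in the blank. They differ by a transposition, so exactly one is even. The first point of the even list receives the score $1$. If the guess has ties, both points receive $0$.
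\end{itemize}
Suppose that $\mathcal A$ holds, $I$ is special and the true list is even. Then $c_{Ij}=0$ for every $j$ that is not special, and for every special $j$ for which the guess from $M_j$ is correct. So $C$ is at most the number $J$ of special $j\ne I$ with an incorrect guess. For every $\alpha$ with $k\ge1$, it follows that
\begin{equation}\label{eq:parity}
\liminf_{B\to\infty}\pr(P\le\alpha)\ge\frac dN\Big(\frac12-\limsup_{B\to\infty}\pr(J\ge k\mid I\le d)\Big),
\end{equation}
provided that the ranking has no ties with probability tending to $1$.

\emph{Parts (i) and (ii).} Rank the points by the number $n_v$ of bags that contain $v$. Ties have probability tending to $0$. The count $n_j$ equals $B$ minus the number of bags in $M_j$, so the guess can use its exact value for the blank. For a special $v\notin\{I,j\}$, the guess uses the number of bags in $M_j$ that contain $v$, plus $B\varepsilon_2$. The resulting score is symmetric. The error in the guess of $n_v$ has mean $0$ and variance at most $B\varepsilon_2$.

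If $m=1$, then $\varepsilon_2=0$ and all guesses are exact. Taking $d=N$ in \eqref{eq:parity} proves (i).

For (ii), suppose that $\varepsilon\le1/2$, and put $\tau=\sqrt B\,\varepsilon^{2/3}$. By Chebyshev's inequality, each of the at most $d^2$ errors exceeds $\tau$ in absolute value with probability at most $\varepsilon^{2/3}$. For distinct training points $v,v'$, the difference $n_v-n_{v'}$ is a sum of $B$ centered iid terms of variance $2(\varepsilon-\varepsilon_2)\ge\varepsilon$. By the central limit theorem,
\[
\limsup_{B\to\infty}\pr(|n_v-n_{v'}|\le2\tau)\le\frac{4\varepsilon^{2/3}}{\sqrt{2\pi\varepsilon}}\le2\varepsilon^{1/6}.
\]
If all errors are at most $\tau$ and all differences exceed $2\tau$ in absolute value, every guess is correct. Hence $\limsup_B\pr(J\ge1\mid I\le d)\le2d^2\varepsilon^{1/6}$. Take $d=\max\{2,\lceil4L\rceil\}$, and choose $c\le1/d$ with $2d^2c^{1/6}\le1/4$. If $m\le cn$, then $d\le n$, and $\varepsilon\le c\le1/2$ by \eqref{eq:eps}. The right side of \eqref{eq:parity} is then at least $d/(4N)\ge L\alpha$.

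\emph{Part (iii).} Rank the points by their first appearance in the concatenation of $S_1,\dots,S_B$. All training points appear on $\mathcal A$, and then there are no ties. The first bag that contains $j$ has the smallest index missing from $M_j$, and the guess places the blank there. It places every other special point at its first appearance in $M_j$. On $\mathcal A$, the guess is correct unless, for some special $v\notin\{I,j\}$, the first bag that contains $v$ also contains $j$. For each $v$ this has probability at most $\varepsilon_2/\varepsilon\le\varepsilon$. Thus $\limsup_B\Ev[J\mid I\le d]\le d^2\varepsilon$.

Take $d=\lfloor n/(64m)\rfloor\ge32$, $k=\lceil d/16\rceil$ and $\alpha=k/N$. By \eqref{eq:eps}, $d^2\varepsilon\le d/64$, so Markov's inequality gives $\limsup_B\pr(J\ge k\mid I\le d)\le1/4$. The right side of \eqref{eq:parity} is therefore at least $d/(4N)$, whereas $2\alpha\le(d/8+2)/N$. Since $d\ge32$ and $n\ge2048$, the difference is at least
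\[
\frac{d/8-2}{N}\ge\frac{d}{16N}\ge\frac{32}{33}\cdot\frac{2048}{2049}\cdot\frac{1}{1024\,m}\ge\frac{1}{1100\,m}.\qedhere
\]
\end{proof}

\end{document}
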